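\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\title[Sign uncertainty without radial symmetry]{Sign uncertainty and polynomials\\ without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B10, 41A17; Secondary 52C17, 94A17.}

\begin{document}

\begin{abstract}
We prove an asymptotically sharp Faber--Krahn inequality for the sign of a polynomial. Among all polynomials on $\R^d$ of degree at most $k$ with Gaussian mean zero, radial polynomials minimize the volume radius of the negativity set, up to a factor $1+O(d^{-1/2})$ that is uniform in $k$. Thus the Gauss quadrature bound of Cohn, Dong, and Gon\c{c}alves holds asymptotically with no symmetry assumption on either the polynomial or the set. We deduce limits on the use of polynomials times Gaussians in Edwin's definite-set uncertainty problem and in the linear programming bound for packing an arbitrary symmetric convex body. The proof uses the entropy power inequality in place of averaging over rotations.
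\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout this paper, the Fourier transform of an integrable function $f$ on $\R^d$ is
\[
\widehat{f}(y) = \int_{\R^d} f(x) e^{-2\pi i \langle x,y \rangle}\, dx.
\]
An uncertainty principle prevents some feature of $f$ and $\widehat{f}$ from being confined to small sets. One can measure a set by the radius of a ball containing it, or by its volume. The second version is stronger, and it raises an isoperimetric question: are balls the best sets? We study this question when the feature being confined is a negative sign.

Fix $s \in \{\pm1\}$, and suppose $f$ is real, integrable, and nonzero, with $\widehat{f}=sf$ and $f(0)=0$. Then $f$ has integral zero and must be negative somewhere. Bourgain, Clozel, and Kahane \cite{BCK10} for $s=1$, and Cohn and Gon\c{c}alves \cite{CG19} for $s=-1$, showed that the smallest ball about the origin outside which such a function can be nonnegative has radius of order $\sqrt{d}$. The optimal radius is now known to be $(1/\pi+o(1))\sqrt{d}$ for both signs \cite[Chapter~1]{OAI26}, as was conjectured in \cite{ACHLT}. That theorem also determines the exponential rate of the Cohn--Elkies bound for sphere packing.

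The sharp results begin by averaging $f$ over rotations, which preserves nonnegativity outside a ball. For other sets this step is unavailable, and it is not known whether another shape can do better. To compare shapes, define the \emph{volume radius} $r(K)$ of a measurable set $K \subseteq \R^d$ to be the radius of a ball with the same volume. Edwin \cite{E26} posed the following problem, which he calls the definite-set uncertainty principle.

\begin{problem} \label{problem:definite}
Let $s \in \{\pm1\}$. How small can $r(\{x : f(x) \le 0\})$ be, if $f \colon \R^d \to \R$ is integrable and not identically zero, $\widehat{f}=sf$, and $f(0)=0$?
\end{problem}

The best lower bound known is $(1/(2\sqrt{\pi})-o(1))\sqrt{d}$, which Edwin \cite{E25,E26} derived from Beckner's inequality \cite{Be75}. It falls short of the value for balls by a constant factor, and hence by an exponential factor in volume. Non-Euclidean sets also occur in packing problems, since the Cohn--Elkies bound applies to translates of any symmetric convex body \cite[Appendix~B]{CE03}.

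The standard test functions for these problems have the form
\begin{equation} \label{eq:form}
f(x) = P(x) e^{-\pi|x|^2}
\end{equation}
with $P$ a polynomial. For radial $P$, Cohn, Dong, and Gon\c{c}alves \cite[Theorem~2.1]{CDG24} used Gauss quadrature to show that $\widehat{f}(0)=0$ forces a sign change at or beyond a radius given by the smallest root of a Laguerre polynomial. They concluded that radial polynomials of degree $o(d)$ give no better radius than $(1+o(1))\sqrt{d/(2\pi)}$. Their argument says nothing about the volume of $\{f<0\}$ when $P$ is not radial. For example, the rotational average of $P$ may vanish identically.

Our main theorem removes the symmetry assumption, for every degree. We write $k$ for the total degree in $x$, which is twice the degree used in \cite{CDG24}, and we set
\begin{equation} \label{eq:lambda}
\lambda_{d,k} = \frac{\big(\sqrt{2d+k}-\sqrt{k}\,\big)^2}{4}.
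\end{equation}

\begin{theorem} \label{theorem:intro}
Let $P$ be a nonzero real polynomial on $\R^d$ of degree at most $k$, where $k \ge 1$, and define $f$ by \eqref{eq:form}. If $\widehat{f}(0) \le 0$, then
\[
\pi\, r(\{f<0\})^2 \ge \left(1-\frac{2}{\sqrt{d}}\right)\lambda_{d,k}.
\]
Conversely, for each $k \ge 2$ there is a nonzero radial polynomial $P$ of degree at most $k$ such that $\widehat{f}(0)=0$ and $\{f<0\}$ lies in a ball of radius $\rho$, where
\[
\pi\rho^2 \le \big(1+O(d^{-1/2})\big)\lambda_{d,k}
\]
as $d \to \infty$, uniformly in $k$.
\end{theorem}

In other words, balls and radial polynomials are asymptotically optimal among all sets and all polynomials, no matter how the degree grows with the dimension. The theorem has the following consequences for the two problems above.

\begin{corollary} \label{cor:intro}
Let $d \to \infty$ with $k/d \to c \in [0,\infty)$, and consider functions of the form \eqref{eq:form} with $P$ real and of degree at most $k$.
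\begin{enumerate}
\item Each such function that is admissible in Problem~\ref{problem:definite} satisfies
\[
r(\{f \le 0\}) \ge \left(\frac{\sqrt{c+2}-\sqrt{c}}{2\sqrt{\pi}}-o(1)\right)\sqrt{d}.
\]
If $c=0$ and $k \ge 6$, then the infimum over these functions is asymptotic to $\sqrt{d/(2\pi)}$ for both values of $s$.

\item Let $c=0$, and let $K \subseteq \R^d$ be any symmetric convex body. If $f \le 0$ outside $K$, $\widehat{f} \ge 0$, and $\widehat{f}(0)>0$, then the resulting Cohn--Elkies bound for packing translates of $K/2$ satisfies
\[
\frac{\vol(K)}{2^d}\cdot\frac{f(0)}{\widehat{f}(0)} \ge \left(\frac{\sqrt{e}}{2}-o(1)\right)^d,
\]
uniformly in $K$. The constant $\sqrt{e}/2$ is attained by a ball with $k=2$.
\end{enumerate}
\end{corollary}

Part (1) improves on Edwin's bound for $c<1/4$. It also shows that if some shape beats the ball in Problem~\ref{problem:definite} by a constant factor in radius, then polynomials cannot detect it until their degree reaches about $(\pi-2)^2d/(4\pi) = (0.1037\ldots)d$. Part (2) concerns the type of function used in computations for bodies other than balls, such as \cite{DGOV}. By a linear change of variables, it holds for every centered Gaussian in place of $e^{-\pi|x|^2}$.

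We do not solve Problem~\ref{problem:definite} for unrestricted functions. Furthermore, Theorem~\ref{theorem:intro} is sharp under its stated hypothesis $\widehat{f}(0)\le0$, but under the additional condition $\widehat{f}=sf$ we claim sharpness only when $k=o(d)$.

For $k=o(d)$, the leading term can also be obtained from hypercontractivity, which shows that $\{f<0\}$ has Gaussian measure at least $e^{-O(k)}$ (compare \cite[Theorem~9.24]{OD14}). That approach loses a constant in the exponent, so it does not give the right answer when $k$ is proportional to $d$. Instead, we restrict $P$ to a random line through a random point of its negativity set. The entropy power inequality shows that the logarithmic average of these restrictions obeys the same constraints as a radial polynomial, and potential theory in one variable then applies.

The individual tools are classical. Restriction to lines underlies dimension-free Remez inequalities such as those of Nazarov, Sodin, and Volberg \cite{NSV}, and our one-variable lemma is a weighted Bernstein--Walsh inequality of the kind developed in \cite{ST97}. Passing from a sign condition to concentration of $L^1$ mass goes back to \cite{BCK10}, and harmonic measure is used to bound that concentration for radial functions in \cite{OAI26}. The new step is the entropic comparison between an arbitrary polynomial and a radial one.

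\section{Proof of Theorem~\ref{theorem:intro}}
\label{sec:proof}

The lower bound comes from a concentration inequality, which holds in every dimension and for every $L^p$ norm and involves no sign conditions. Let $\alpha=d/2$. Given $\kappa>0$, let $a<b$ be the roots of
\[
(t-\alpha)^2=\kappa t,
\]
so that $0<a<\alpha<b$, $ab=\alpha^2$, and $a+b=2\alpha+\kappa$. When $\kappa=k$, the root $a$ equals $\lambda_{d,k}$. For $0<u \le a$, define the decreasing function
\[
I(u) = \int_u^a \frac{\sqrt{(a-t)(b-t)}}{t}\,dt.
\]

\begin{theorem} \label{theorem:main}
Let $p>0$ and $k\ge1$, and define $a$ and $I$ using $\kappa=pk$. Suppose $P$ is a complex polynomial on $\R^d$ of degree at most $k$, and $K \subseteq \R^d$ is a measurable set for which $u=\pi r(K)^2$ satisfies $0<u<a$. Then
\[
\int_K |P(x)|^p e^{-\pi|x|^2}\,dx \le e^{-I(u)}\int_{\R^d}|P(x)|^p e^{-\pi|x|^2}\,dx.
\]
\end{theorem}

To obtain the lower bound in Theorem~\ref{theorem:intro}, take $p=1$ and $K=\{f<0\}$. Because $\int f \le 0$, the set $K$ carries at least half of $\int|f|$, and in particular it has positive volume. If $u=\pi r(K)^2$ is at least $a=\lambda_{d,k}$, there is nothing to prove. Otherwise, write $u=(1-\varepsilon)a$ with $0<\varepsilon<1$. Theorem~\ref{theorem:main} gives $I(u)\le\log 2$. For $t=(1-\sigma)a$ with $0\le\sigma<1$, we have $a-t=a\sigma$ and $b-t\ge b\sigma$, so
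\[
I(u)\ge\int_0^\varepsilon\frac{\sqrt{ab}\,\sigma}{1-\sigma}\,d\sigma\ge\frac{\alpha\varepsilon^2}{2}=\frac{d\varepsilon^2}{4}.
\]
Hence $\varepsilon\le2\sqrt{(\log2)/d}<2/\sqrt{d}$, as required.

The proof of Theorem~\ref{theorem:main} uses the following fact about polynomials in one variable. Let
\[
Q(t)=t-\alpha\log t.
\]
Up to a constant factor, $e^{-Q(t)}\,dt/t$ is the distribution of $t=\pi|x|^2$ under the Gaussian measure.

\begin{lemma} \label{lemma:potential}
For each $N \in (0,a)$, there are a probability measure $\omega$ on $[a,b]$ and a real number $G$ such that
\begin{equation} \label{eq:walsh}
\log|q(N)|\le\int\log|q|\,d\omega+kG
\end{equation}
for every $k\ge1$ and every nonzero $q\in\C[t]$ of degree at most $k$, and
\begin{equation} \label{eq:identity}
\int Q\,d\omega+\frac{\kappa}{2}\,G=Q(N)-I(N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the complement of $[a,b]$ in the Riemann sphere, and let $g$ be its Green function with pole at infinity. Thus $g$ is continuous on $\C$, zero on $[a,b]$, and harmonic on $\C\setminus[a,b]$, with $g(z)=\log|z|+O(1)$ as $z\to\infty$. Let $\omega$ be harmonic measure for $\Omega$ at $N$, and let $G=g(N)$.

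The function $\log|q|-kg$ is subharmonic on $\C\setminus[a,b]$ and bounded above, so it extends subharmonically to $\Omega$. Its boundary values are $\log|q|$. Applying the maximum principle to $\max(\log|q|-kg,-L)$ and letting $L\to\infty$ proves \eqref{eq:walsh}.

For \eqref{eq:identity}, let $R(z)$ be the branch of $\sqrt{(z-a)(z-b)}$ on $\C\setminus[a,b]$ with
\[
R(z)=z-\alpha-\kappa/2+O(1/z)
\]
as $z\to\infty$. It is negative on $(-\infty,a)$, and so $R(0)=-\sqrt{ab}=-\alpha$. Therefore
\[
\varphi(z)=\frac{z-\alpha-R(z)}{z}
\]
is holomorphic on $\C\setminus[a,b]$, including at $0$, and $\varphi(z)=\kappa/(2z)+O(z^{-2})$ at infinity. Its integral around $[a,b]$ is $\pi i\kappa$, which is purely imaginary. It follows that
\[
H(z)=Q(a)+\operatorname{Re}\int_a^z\varphi(\zeta)\,d\zeta
\]
is a single-valued harmonic function on $\C\setminus[a,b]$, with $H(z)=(\kappa/2)\log|z|+O(1)$ at infinity.

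On both sides of the slit, $R$ has purely imaginary boundary values, so $\operatorname{Re}\varphi=Q'$ there. Thus $H$ extends continuously to $[a,b]$ and agrees with $Q$ on that interval. The function $H-(\kappa/2)g$ is now bounded and harmonic on $\Omega$, with boundary values $Q$. Hence the left side of \eqref{eq:identity} equals $H(N)$. Integrating along the real axis gives
\[
H(N)=Q(N)+\int_N^a\frac{R(t)}{t}\,dt=Q(N)-I(N). \qedhere
\]
\end{proof}

We will also need three standard facts about the entropy $h(Y)=-\int\psi\log\psi$ of a random vector $Y$ in $\R^d$ with density $\psi$. All the densities below are bounded and have finite second moments, so their entropies are finite. First, Jensen's inequality shows that
\begin{equation} \label{eq:gibbs}
\E\log w(Y)\le-h(Y)
\end{equation}
for every bounded probability density $w$, where the left side may be $-\infty$. Second, $h(Y)\le\log\vol(K)$ if $Y$ takes values in $K$. Third, independent vectors $Y$ and $Y'$ satisfy the entropy power inequality of Shannon and Stam \cite[Theorem~17.7.3]{CT06},
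\begin{equation} \label{eq:epi}
e^{h(Y+Y')/\alpha}\ge e^{h(Y)/\alpha}+e^{h(Y')/\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We may assume $P \ne 0$ and rescale $P$ so that
\[
w(x)=|P(x)|^pe^{-\pi|x|^2}
\]
has integral $1$. Let $\eta=\int_Kw$, which is positive because $P$ vanishes only on a null set. Our goal is to show that $\log\eta\le-I(u)$.

Let $X$ be a random vector with density $w/\eta$ on $K$, and define $M$ and $N$ by
\[
M=\pi\,\E|X|^2 \qquad\text{and}\qquad h(X)=\alpha\log\frac{eN}{\alpha}.
\]
Since $\Gamma(\alpha+1)\ge(\alpha/e)^\alpha$, we have
\[
e^{h(X)}\le\vol(K)=\frac{u^\alpha}{\Gamma(\alpha+1)}\le\left(\frac{eu}{\alpha}\right)^\alpha,
\]
and so $0<N\le u<a$. This is the only place where the size of $K$ enters the proof.

Let $Z$ be a Gaussian vector independent of $X$, with density $\alpha^\alpha e^{-\pi\alpha|z|^2}$. Then $\pi\,\E|Z|^2=1$, and $h(\sqrt{v}\,Z)=\alpha\log(ev/\alpha)$ for $v>0$. For $t\ge N$, set
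\[
Y_t=X+\sqrt{t-N}\,Z.
\]
Independence and \eqref{eq:epi} give
\[
\pi\,\E|Y_t|^2=M+t-N \qquad\text{and}\qquad h(Y_t)\ge\alpha\log\frac{et}{\alpha}.
\]
If we let $C=M-N-\alpha\log(e/\alpha)$, then \eqref{eq:gibbs} implies
\begin{equation} \label{eq:upper}
p\,\E\log|P(Y_t)|\le\pi\,\E|Y_t|^2-h(Y_t)\le Q(t)+C
\end{equation}
for all $t\ge N$. At $t=N$ we can evaluate the left side exactly. The definition of $X$ gives $\E\log w(X)=\log\eta-h(X)$, and therefore
\begin{equation} \label{eq:base}
p\,\E\log|P(X)|=\log\eta+Q(N)+C.
\end{equation}

Now consider the random function
\[
q(t)=P\big(X+\sqrt{t-N}\,Z\big)\,P\big(X-\sqrt{t-N}\,Z\big).
\]
As a function of $\sqrt{t-N}$, it is an even polynomial of degree at most $2k$. Thus it is a polynomial in $t$ of degree at most $k$, and $q(N)=P(X)^2$ is almost surely nonzero. Because $(X,-Z)$ and $(X,Z)$ have the same distribution,
\[
\E\log|q(t)|=2\,\E\log|P(Y_t)|
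\]
for $t\ge N$.

Take $\omega$ and $G$ from Lemma~\ref{lemma:potential}, which do not depend on the values of $X$ and $Z$. We apply \eqref{eq:walsh} to $q$, take expectations, and multiply by $p/2$. The expectation commutes with integration against $\omega$, since $\log|q(t)|$ is bounded above on $[a,b]$ by a constant times $1+|X|+|Z|$. Using \eqref{eq:base} on the left and \eqref{eq:upper} on the right, we find that
\[
\log\eta+Q(N)+C\le\int Q\,d\omega+C+\frac{pk}{2}\,G.
\]
The constant $C$ cancels, and with it all dependence on the second moment of $X$. By \eqref{eq:identity} with $\kappa=pk$, what remains is
\[
\log\eta\le-I(N)\le-I(u). \qedhere
\]
\end{proof}

It remains to construct the radial examples. Let $\mu$ be the probability measure $t^{\alpha-1}e^{-t}\,dt/\Gamma(\alpha)$ on $[0,\infty)$, which is the image of $e^{-\pi|x|^2}\,dx$ under $x\mapsto\pi|x|^2$. Let $\ell_j$ be the Laguerre polynomial $L_j^{\alpha-1}$, multiplied by a positive constant so that it has norm $1$ in $L^2(\mu)$. These polynomials are orthonormal, and they satisfy \cite[Section~5.1]{Sz75}
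\begin{gather}
t\ell_j=(2j+\alpha)\ell_j-\sqrt{(j+1)(j+\alpha)}\,\ell_{j+1}-\sqrt{j(j+\alpha-1)}\,\ell_{j-1}, \label{eq:recurrence}\\
\ell_j(0)^2=\binom{j+\alpha-1}{j}. \label{eq:atzero}
\end{gather}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theorem:intro}]
Let $m=\lfloor(k+2)/4\rfloor$, so that $m \ge 1$ and $4m-2\le k<4(m+1)$. Given a nonzero real polynomial $A=\sum_{j<m}v_j\ell_j$, let
\[
\tau=\frac{\int tA(t)^2\,d\mu(t)}{\int A(t)^2\,d\mu(t)}
\qquad\text{and}\qquad
P(x)=\big(\pi|x|^2-\tau\big)A\big(\pi|x|^2\big)^2.
\]
Then $P$ has degree at most $k$ and Gaussian mean zero, and it is negative only where $\pi|x|^2<\tau$. We must choose $A$ so that $\tau\le(1+O(d^{-1/2}))\lambda_{d,k}$. We may assume $\alpha\ge64$.

If $m<64$, take $A=1$, which gives $\tau=\alpha$. This suffices because $k$ is bounded and $\alpha-\lambda_{d,k}=\sqrt{k\lambda_{d,k}}\le\sqrt{k\alpha}$.

Suppose $m\ge64$. With $v_m=0$, the recurrence \eqref{eq:recurrence} gives
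\begin{equation} \label{eq:form2}
\int tA(t)^2\,d\mu(t)=\sum_{j=0}^{m-1}\Big(\big(\sqrt{j+\alpha}-\sqrt{j+1}\,\big)v_j+\sqrt{j+1}\,(v_j-v_{j+1})\Big)^2.
\end{equation}
Let $S=\sqrt{m(m+\alpha)}$ and $L=\lceil S/\sqrt{\alpha}\,\rceil$. Since $\sqrt{m}\le S/\sqrt{\alpha}\le\sqrt{m}+m/\sqrt{\alpha}\le m/4$, we have $8\le L\le m/2$. Set $v_j=\sin(\pi(m-j)/L)$ for $m-L\le j\le m$, and $v_j=0$ for smaller $j$. Then
\[
\sum_j(v_j-v_{j+1})^2=4\sin^2\Big(\frac{\pi}{2L}\Big)\sum_jv_j^2\le\frac{\pi^2}{L^2}\sum_jv_j^2.
\]
The function $\beta(y)=\sqrt{y+\alpha}-\sqrt{y}$ is decreasing, and $\sqrt{\lambda_{d,k}}=\beta(k/4)\ge\beta(m+1)$. Applying the triangle inequality to \eqref{eq:form2} yields
\[
\sqrt{\tau}\le\beta(m-L)+\frac{\pi\sqrt{m}}{L}.
\]
For $y\ge m/2$, we have $-\beta'(y)/\beta(y)=1/\big(2\sqrt{y(y+\alpha)}\,\big)\le1/S$, and so
\[
\beta(m-L)\le e^{(L+1)/S}\beta(m+1)\le e^{2/\sqrt{\alpha}}\beta(m+1).
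\]
Finally, $\beta(m+1)\ge\alpha/(3\sqrt{m+\alpha})$, which implies
\[
\frac{\pi\sqrt{m}}{L}\le\frac{\pi\sqrt{\alpha}}{\sqrt{m+\alpha}}\le\frac{3\pi}{\sqrt{\alpha}}\,\beta(m+1).
\]
Together these estimates give $\sqrt{\tau}\le(1+O(d^{-1/2}))\sqrt{\lambda_{d,k}}$, which finishes the proof of Theorem~\ref{theorem:intro}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
In part (1), we have $\widehat{f}(0)=sf(0)=0$, so the lower bound follows from Theorem~\ref{theorem:intro} and \eqref{eq:lambda}. For each $s$, there are admissible radial functions with $P$ of degree at most $6$ that are nonnegative outside a ball of radius $(1+o(1))\sqrt{d/(2\pi)}$; see \cite[Theorem~1.2]{CDG24}. Their zero sets have measure zero, so they give the matching upper bound when $c=0$.

For part (2), apply Theorem~\ref{theorem:intro} to $-f$, whose negativity set is contained in $K$. Because $\lambda_{d,k}\sim\alpha$, Stirling's formula gives
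\[
\vol(K)\ge\frac{((1-o(1))\alpha)^\alpha}{\Gamma(\alpha+1)}=e^{d/2-o(d)}.
\]
It remains to show that $\widehat{f}(0)\le e^{o(d)}f(0)$. The rotational average of $\widehat{f}$ has the form $B(\pi|y|^2)e^{-\pi|y|^2}$, where $B$ is a polynomial of degree at most $k/2$ that is nonnegative on $[0,\infty)$. Furthermore, $\widehat{f}(0)=B(0)$ and $f(0)=\int B\,d\mu$. By \cite[Theorem~1.21.2]{Sz75}, we can write
\[
B=A_1^2+A_2^2+t(A_3^2+A_4^2)
\]
with real polynomials $A_i$ of degree at most $n=\lfloor k/4\rfloor$. The Cauchy--Schwarz inequality and \eqref{eq:atzero} show that
\[
B(0)=A_1(0)^2+A_2(0)^2\le\sum_{j=0}^n\ell_j(0)^2\int B\,d\mu=\binom{n+\alpha}{n}f(0),
\]
and the binomial coefficient is $e^{o(d)}$ because $n=o(d)$.

To see that the constant is attained, take $f(x)=(\alpha+1-\pi|x|^2)e^{-\pi|x|^2}$, for which $\widehat{f}(y)=(1+\pi|y|^2)e^{-\pi|y|^2}$, and let $K$ be the ball $\pi|x|^2\le\alpha+1$.
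\end{proof}

Theorem~\ref{theorem:intro} has a dual form, which explains what takes the place of the Gauss quadrature rule in \cite{CDG24}. Suppose $\pi r(K)^2<(1-2/\sqrt{d})\lambda_{d,k}$. Then every nonzero polynomial of degree at most $k$ that is nonnegative outside $K$ has positive Gaussian mean. By finite-dimensional duality, the Gaussian mean therefore lies in the interior of the convex cone generated by evaluations at points outside $K$. In other words, there is a cubature formula for the Gaussian measure, exact through degree $k$, with positive weights and no nodes in $K$. Every set of sufficiently small volume can be avoided in this way, and the threshold for the volume radius is asymptotically the one for a ball.

It is natural to ask whether balls are also asymptotically optimal in Problem~\ref{problem:definite} with no restriction on $f$, so that the answer is $(1/\pi+o(1))\sqrt{d}$. Theorem~\ref{theorem:main} cannot decide this question. It uses the degree of $P$ but not the equation $\widehat{f}=sf$, and $\lambda_{d,k}/d \to 0$ as $k/d\to\infty$. A proof along these lines would need an entropic comparison that treats $f$ and $\widehat{f}$ simultaneously.

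\end{document}
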